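# A Short Proof of Christ's Theorem on Intermediate Gevrey Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Christ's theorem that $\partial_x^2+x^{2(p-1)}\partial_{t_1}^2+x^{2(q-1)}\partial_{t_2}^2$ is $G^s$ hypoelliptic exactly when $s\ge q/p$. Regularity follows from one integration by parts and an elementary inequality in one variable, by a one-step induction. An extremal for the same inequality yields the solution that shows the exponent to be optimal.

## 1. Introduction

Let $1\le s<\infty$. A function $u$ is of Gevrey class $G^s$ at a point if it is smooth near that point and satisfies $|\partial^\beta u|\le C^{|\beta|+1}|\beta|!^{\,s}$ for all $\beta$ in a fixed neighborhood. An operator $L$ is $G^s$ hypoelliptic at a point if every distribution $u$ for which $Lu$ is $G^s$ at that point is itself $G^s$ there. Hypoellipticity in an open set means hypoellipticity at each of its points.

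For integers $1\le p\le q$ and $(x,t)\in\mathbb R\times\mathbb R^2$, consider

$$L=\partial_x^2+x^{2(p-1)}\partial_{t_1}^2+x^{2(q-1)}\partial_{t_2}^2 . \tag{1.1}$$

This operator is analytic hypoelliptic when $p=q$, by work of Grušin [8], and is not when $p<q$, by work of Oleĭnik and Radkevič (see [12]). The general theorem of Derridj and Zuily [7] gives $G^s$ hypoellipticity for $s\ge q$. Christ [6] found the exact threshold.

**Theorem 1.1** (Christ). *If $s\ge q/p$, then $L$ is $G^s$ hypoelliptic at every point of $\mathbb R^3$. If $1\le s<q/p$, then $L$ is not $G^s$ hypoelliptic at $0$. Hence $L$ is $G^s$ hypoelliptic near $0$ precisely when $s\ge q/p$.*

Christ characterizes $G^s$ by a family of FBI transforms and constructs approximate solutions in weighted spaces of holomorphic functions. Matsuzawa [11] treats a wider class by means of operator-valued pseudodifferential operators. Closest to the present note is the $L^2$ proof of Bove and Tartakoff [3], which also gives finer, direction-dependent exponents. In that method (see [5] for a detailed implementation), high derivatives are localized by Ehrenpreis cutoff functions and inserted in a subelliptic estimate. Only a fraction of a derivative is gained at a time, and one must follow powers of $x$, derivatives of the cutoffs, and fractional derivatives of $u$ through a branching iteration.

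The proof below gains a whole derivative at each step, at a cost of order $n^s$ at step $n$. It uses powers of one fixed cutoff function and involves only the first derivatives of that function. It needs no Fourier transform, no fractional derivatives and no explicit subelliptic estimate, and it does not assume Gevrey regularity for elliptic operators. Apart from textbook facts, the only result quoted is Hörmander's theorem [9], which Christ's proof also uses:

*If smooth real vector fields $X_j$ and their iterated brackets span the tangent space at every point, then a distribution $u$ is smooth in any open set in which $\sum X_j^2u$ is smooth.*

It applies to (1.1), because repeated brackets with $\partial_x$ turn $x^{p-1}\partial_{t_1}$ and $x^{q-1}\partial_{t_2}$ into nonzero multiples of $\partial_{t_1}$ and $\partial_{t_2}$.

Several ingredients are borrowed. Lemma 2.1 is a special case, in additive form, of the Caffarelli–Kohn–Nirenberg inequalities [4]. In substance it is also present in [6], in the proof of Lemma 3.3 and inequality (3.5) there. The integration by parts is the usual one behind Caccioppoli's inequality. Powers of a fixed cutoff were used by Kato [10] to prove analyticity for elliptic equations. Section 4 follows the separation of variables of [12] and [6], with the solutions superposed as in [2] and [1]; no novelty is claimed for it. The simplification is Lemma 3.1, in which the one-variable inequality is applied on each line $t=\text{constant}$, with a parameter determined by the value of the cutoff on that line.

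The letter $C$ stands for a constant that can change between occurrences. It never depends on the number of derivatives being estimated.

## 2. An Inequality in One Variable

In this section $\|\cdot\|$ is the norm of $L^2(\mathbb R)$.

**Lemma 2.1.** *Let $1\le p\le q$ and $\lambda>0$. For every $w\in H^1_{\rm loc}(\mathbb R)$,*

$$\lambda\|x^{p-1}w\|\le 2\|w'\|+2\lambda^{q/p}\|x^{q-1}w\| .$$

*Proof.* Put $r=\lambda^{-1/p}$. If $|x|<r$, then $x+2r>r$ and $w(x)=w(x+2r)-\int_0^{2r}w'(x+y)\,dy$. By Minkowski's inequality,

$$\|w\|_{L^2(|x|<r)}\le r^{1-q}\|x^{q-1}w\|+2r\|w'\| .$$

Splitting the line at $|x|=r$, we obtain

$$\|x^{p-1}w\|\le r^{p-1}\|w\|_{L^2(|x|<r)}+r^{p-q}\|x^{q-1}w\|\le 2r^p\|w'\|+2r^{p-q}\|x^{q-1}w\| .$$

Multiply by $\lambda=r^{-p}$. ∎

## 3. Gevrey Regularity

Let $s\ge q/p$, and suppose that $f=Lu$ is $G^s$ at a point $(x_0,t_0)$. By Hörmander's theorem, $u$ is smooth near that point. Since $L$ has real coefficients, we may assume $u$ to be real. Fix a bounded open box $\Omega=I\times J\subset\mathbb R\times\mathbb R^2$ containing $(x_0,t_0)$, and a constant $A$, such that $u\in C^\infty(\overline\Omega)$ and

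$$\|\partial^\beta f\|\le A^{|\beta|+1}|\beta|!^{\,s}\qquad\text{for all }\beta. \tag{3.1}$$

In this section $\|\cdot\|$ is the norm of $L^2(\Omega)$. Write

$$Xv=(\partial_xv,\ x^{p-1}\partial_{t_1}v,\ x^{q-1}\partial_{t_2}v).$$

Choose $\chi\in C_0^\infty(I)$ and $\theta\in C_0^\infty(J)$, with values in $[0,1]$, such that

$$\varphi(x,t)=\chi(x)\theta(t)$$

equals $1$ on a cube $Q$ centered at $(x_0,t_0)$. We also require that $\chi'$ vanish near $x=0$. This is automatic if $x_0=0$; otherwise take $\chi$ supported away from $0$. Then $|\chi'|\le C|x|^{q-1}$, so for some $K\ge1$,

$$|X\varphi|\le K\big(|x|^{q-1}+\chi\,|x|^{p-1}\big). \tag{3.2}$$

**Lemma 3.1.** *There is a constant $C$ such that, for all real $k\ge 2s$ and all real-valued $v\in C^\infty(\overline\Omega)$,*

$$\|\varphi^kv\|+\|\varphi^kXv\|\le Ck^s\|\varphi^{k-s}x^{q-1}v\|+C\|Lv\| .$$

We first deduce from the lemma that $u$ is $G^s$ at $(x_0,t_0)$. Define

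$$E_n=\max_{|\alpha|=n}\Big(\|\varphi^{s(n+1)}\partial_t^\alpha u\|+\|\varphi^{s(n+1)}X\partial_t^\alpha u\|\Big).$$

Let $|\alpha|=n\ge1$. Since $p\le q$ and $x$ is bounded on $\Omega$, we have $|x^{q-1}\partial_{t_i}h|\le C|Xh|$ for $i=1,2$ and every function $h$. Therefore

$$\|\varphi^{sn}x^{q-1}\partial_t^\alpha u\|\le CE_{n-1}.$$

Apply Lemma 3.1 with $v=\partial_t^\alpha u$ and $k=s(n+1)$. Because $Lv=\partial_t^\alpha f$, the result is

$$E_n\le C_0\big(n^sE_{n-1}+A^{n+1}n!^{\,s}\big),$$

with $C_0$ independent of $n$. If $B=\max\{1,A,E_0,C_0(1+A)\}$, it follows by induction that

$$E_n\le B^{n+1}n!^{\,s}\qquad\text{for all } n\ge0. \tag{3.3}$$

Derivatives in $x$ are recovered from the equation. Put $a_1=x^{2(p-1)}$ and $a_2=x^{2(q-1)}$, and define $D\ge1$ by $D^2=1+\sum_{i=1}^2\sum_{l\ge0}\sup_Q|a_i^{(l)}|$, which is a finite sum. We claim that for all $j$ and $\alpha$,

$$\|\partial_x^j\partial_t^\alpha u\|_{L^2(Q)}\le D^jB^{n+1}n!^{\,s},\qquad n=j+|\alpha|. \tag{3.4}$$

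For $j=0,1$ this follows from (3.3). For $j\ge2$, Leibniz's rule gives

$$\partial_x^j\partial_t^\alpha u=\partial_x^{j-2}\partial_t^\alpha f-\sum_{i=1}^2\sum_{l=0}^{j-2}\binom{j-2}{l}a_i^{(l)}\,\partial_x^{j-2-l}\partial_{t_i}^2\partial_t^\alpha u .$$

The derivative of $u$ in the term with index $l$ has total order $n-l$, and order at most $j-2$ in $x$. Moreover $\binom{j-2}{l}(n-l)!^{\,s}\le n!^{\,s}$. By (3.1) and induction on $j$, the right-hand side therefore has $L^2(Q)$ norm at most $D^2\cdot D^{j-2}B^{n+1}n!^{\,s}$. This proves (3.4).

Since $H^2(Q)\subset L^\infty(Q)$ and $(n+2)!\le C^{n+1}n!$, the bounds (3.4) show that $u$ is $G^s$ at $(x_0,t_0)$. Only the lemma remains to be proved.

*Proof of Lemma 3.1.* Set

$$w=\varphi^kv\in C_0^1(\Omega),\qquad R=\|v\,X(\varphi^k)\|,\qquad S=k^s\|\varphi^{k-s}x^{q-1}v\| .$$

Poincaré's inequality in $x$ gives $\|w\|\le C\|Xw\|$. Integrating the pointwise identity

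$$|Xw|^2=v^2|X(\varphi^k)|^2+Xv\cdot X(\varphi^kw),$$

and integrating by parts in the last term, we find

$$\|Xw\|^2=R^2-\int\varphi^kw\,Lv\le R^2+C\|Xw\|\,\|Lv\| .$$

Hence

$$\|Xw\|\le R+C\|Lv\| . \tag{3.5}$$

To estimate $R$, use (3.2) and the inequality $k\varphi^{k-1}\le k^s\varphi^{k-s}$ to get

$$R\le KS+\|Kk\,\varphi^{k-1}\chi\,x^{p-1}v\| . \tag{3.6}$$

The function inside the last norm vanishes where $\theta=0$. Fix $t$ with $\theta(t)>0$, and let

$$\lambda=4Kk/\theta(t)\ge1 .$$

For this $t$, the function equals $\frac14\lambda x^{p-1}w$. Because $s\ge q/p$,

$$\lambda^{q/p}|w|\le\lambda^s|w|\le(4Kk)^s\varphi^{k-s}|v| .$$

Lemma 2.1, applied to $w(\cdot,t)$, thus yields

$$\|Kk\,\varphi^{k-1}\chi\,x^{p-1}v\|_{L^2(dx)}\le\tfrac12\|\partial_xw\|_{L^2(dx)}+\tfrac12(4Kk)^s\|\varphi^{k-s}x^{q-1}v\|_{L^2(dx)} .$$

Taking $L^2$ norms in $t$ and inserting the result in (3.6), we obtain

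$$R\le\tfrac12\|Xw\|+CS . \tag{3.7}$$

By (3.5) and (3.7), both $\|Xw\|$ and $R$ are at most $CS+C\|Lv\|$. The lemma follows, since $\|\varphi^kv\|\le C\|Xw\|$ and $\|\varphi^kXv\|\le\|Xw\|+R$. ∎

## 4. Gevrey Irregularity

The second assertion of Theorem 1.1 is vacuous when $p=q$. Otherwise it is a consequence of the following.

**Proposition 4.1.** *If $p<q$, there is a solution of $Lu=0$ near $0$ that is not $G^s$ at $0$ for any $s<q/p$.*

The solution is built from an extremal for the quadratic form of Lemma 2.1. In this section $\|\cdot\|$ is again the norm of $L^2(\mathbb R)$.

**Lemma 4.2.** *If $p<q$, there exist $\mu>0$ and a bounded function $g\in C^\infty(\mathbb R)$ such that $g(0)=1$ and*

$$g''+\mu^2x^{2(p-1)}g-x^{2(q-1)}g=0 . \tag{4.1}$$

*Proof.* Let $H$ be the space of real $w\in H^1_{\rm loc}(\mathbb R)$ for which $\|w\|_H^2=\|w'\|^2+\|x^{q-1}w\|^2$ is finite. By the case $p=1$ of Lemma 2.1, $H$ embeds continuously in $H^1(\mathbb R)$. It is therefore a Hilbert space of bounded functions.

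The map $T:H\to L^2(\mathbb R)$ given by $Tw=x^{p-1}w$ is compact. Indeed, its truncation to $|x|<r$ is compact by Rellich's theorem, and differs from $T$ by at most $r^{p-q}$ in operator norm. So $T$ attains its norm, which we denote by $1/\mu$, at some $g\neq0$. Replacing $g$ by $|g|$, we may assume that $g\ge0$.

The Euler–Lagrange equation $\langle g,h\rangle_H=\mu^2\langle Tg,Th\rangle$, $h\in H$, is the weak form of (4.1). Hence $g$ is smooth and solves (4.1). If $g(0)=0$, then $g'(0)=0$ because $g\ge0$, and uniqueness for (4.1) would force $g\equiv0$. We may therefore normalize so that $g(0)=1$. ∎

*Proof of Proposition 4.1.* For $\lambda>0$ put

$$F_\lambda(x,t)=\exp\big(\mu\lambda t_1+i\lambda^{q/p}t_2\big)\,g(\lambda^{1/p}x).$$

Then $LF_\lambda$ equals $\lambda^{2/p}$ times the exponential factor times the left-hand side of (4.1) evaluated at $\lambda^{1/p}x$. Thus $LF_\lambda=0$. In the slab $\mu|t_1|<1/2$, define

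$$u=\int_0^\infty e^{-\lambda}F_\lambda\,d\lambda .$$

The integrand is $O(e^{-\lambda/2})$ uniformly in the slab, so $u$ is continuous and $Lu=0$ in the sense of distributions. On the $t_2$ axis,

$$u(0,0,t_2)=\int_0^\infty e^{-\lambda+i\lambda^{q/p}t_2}\,d\lambda .$$

The $N$th derivative of this function at $t_2=0$ has absolute value

$$\int_0^\infty\lambda^{Nq/p}e^{-\lambda}\,d\lambda\ \ge\ N^{Nq/p}\int_N^\infty e^{-\lambda}\,d\lambda\ =\ e^{-N}N^{Nq/p}.$$

If $u$ were $G^s$ at $0$, this would be at most $C^{N+1}N^{sN}$ for every $N\ge1$. Letting $N\to\infty$ gives $s\ge q/p$. ∎
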